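\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
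\renewcommand{\Im}{\operatorname{Im}}

\title{Reflection positivity, Gibbs states\\ and the relativistic KMS condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal states of relativistic quantum field theories are expected to satisfy the relativistic KMS condition of Bros and Buchholz: their correlation functions should be holomorphic in the tube over the double cone $V_+\cap(\beta e-V_+)$. We derive this property from reflection positivity in the spatial directions and finiteness of the pressure. The argument works at every temperature and assumes nothing about boundary effects or the decay of correlations.

Our first main result establishes the condition for the limits of Gibbs states of all conformal nets in three or more spacetime dimensions with a Stefan--Boltzmann bound, and of all two-dimensional Borchers triples with the split property and energy nuclearity. It also covers every isotropic equilibrium state of a theory with reflection positive periodic boundary conditions.

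Our second main result shows that the condition does not hold for arbitrary KMS states. It fails for a factorial, locally normal, euclidean invariant KMS state of a massive theory in four dimensions which satisfies energy nuclearity.
\end{abstract}

\section{Introduction}

The KMS condition for an inverse temperature $\beta>0$ asks that the correlation functions of a state extend holomorphically in the time variable to a strip of width $\beta$. Neeb and \'Olafsson \cite{NO19} characterize the form-valued positive definite functions on $\R$ with this property by standard real subspaces, and they relate them to reflection positivity on the circle. They name two further aims. One is to connect this picture with KMS states of operator algebras and Borchers triples, and the other is to reach the relativistic KMS condition. The present paper is concerned with both.

Let $V_+\subseteq\R^{1+d}$ be the open forward light cone, let $e=(1,\mathbf 0)$, and put
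\[ \cC_\beta:=V_+\cap(\beta e-V_+). \]
A translation invariant state $\omega$ satisfies the {\it relativistic KMS condition} if, for all local observables $A,B$, the functions $\omega(A\alpha_x(B))$ and $\omega(\alpha_x(B)A)$ are the boundary values, at $\Im z=0$ and $\Im z=\beta e$, of a holomorphic function on $\R^{1+d}+i\cC_\beta$ (Definition~\ref{def:rkms}). Bros and Buchholz \cite{BB94} proposed this condition as the thermal substitute for the spectrum condition. It has since been used as an axiom of thermal field theory, for instance for the Reeh--Schlieder property \cite{Ja00}.

Formally, the condition follows by inserting $H\geq|\mathbf P|$ into $\Tr(e^{-\beta H}A\alpha_z(B))$. However, the resulting bound is a quotient of two partition functions. It grows exponentially with the volume, so it says nothing about the thermodynamic limit. We show that reflection positivity removes the volume from this bound.

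\begin{thm}[Relativistic KMS condition]\label{thm:main}
For every $\beta>0$, the following states satisfy the relativistic KMS condition.
\begin{itemize}
\item[\rm(i)] For a conformal net with $d\geq2$ whose conformal Hamiltonian satisfies $\Tr e^{-tL_0}\leq\exp(ct^{-d})$ for $0<t\leq1$: every limit point of the Gibbs states on spheres of radius $R\to\infty$.
\item[\rm(ii)] For a Borchers triple with $d=1$ which has the split property and satisfies energy nuclearity: every translation invariant average of limit points of the local Gibbs states \eqref{eq:localgibbs}.
\item[\rm(iii)] For a theory in any dimension with reflection positive periodic boundary conditions: every rotation invariant equilibrium state.
\end{itemize}
\end{thm}

The precise statements are Theorems~\ref{thm:conf}, \ref{thm:borchers} and~\ref{thm:torus}. In (i) and (ii) the states exist by compactness, and reflection positivity is not an assumption: we derive it from modular theory. In (iii) equilibrium is understood in the sense of the variational principle, so that coexisting phases are allowed. Without rotation invariance we still obtain a tube, whose spatial width is smaller by at most a factor $\sqrt d$.

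It is natural to ask whether the relativistic KMS condition simply follows from the ordinary one in a well-behaved theory. Our second main result shows that it does not.

\begin{thm}[Failure for general KMS states]\label{thm:counter}
There is a Poincar\'e covariant local net on $\R^{1+3}$ with positive energy, a mass gap and energy nuclearity which has the following property. For every $\beta>0$ it has a factorial, locally normal $\beta$-KMS state, invariant under translations and rotations, which violates the relativistic KMS condition. This remains so if $\cC_\beta$ is replaced by any open convex set containing $(0,\beta)e$.
\end{thm}

The idea behind Theorem~\ref{thm:main} is as follows. One has to show that a local operator $B$ with a large spacelike momentum transfer is exponentially small on the thermal vector. Reflection positivity bounds $\omega(B^*B)^n$ by the expectation of a product of $n$ mirror images of $B^*B$, where $n$ is proportional to the volume. Locality and the spectrum condition show that such a product is small unless the total energy is proportional to $n$ times the momentum transfer (Section~\ref{sec:3}). Here we lose a quotient of partition functions, but its $n$-th root is bounded.

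Section~\ref{sec:2} reduces the problem to an estimate for spectral measures. Section~\ref{sec:4} treats tori, Section~\ref{sec:5} conformal nets and Borchers triples, and Section~\ref{sec:6} the counterexample. Appendix~\ref{sec:a} contains the facts we need on natural cones. One case is left open. For non-conformal theories with $d\geq2$ we assume that reflection positive periodic boundary conditions exist; we do not construct them from the vacuum theory.

Bros and Buchholz \cite{BB94} obtained analyticity properties of this kind for the states of Buchholz and Junglas \cite{BJ89}, under additional hypotheses which control boundary effects. For the $P(\phi)_2$ model, the condition was proved for the two-point function by G\'erard and J\"akel \cite{GJ07}, and for $n$-point functions by J\"akel and Robl \cite{JR14}. The corresponding decay at spacelike momenta was derived at a physical level of rigor in \cite{BPR20}. We know of no earlier model independent proof which avoids hypotheses on the thermodynamic limit.

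Several of our tools are classical. Multiple and nonsymmetric reflections come from constructive field theory \cite[Ch.~10]{GJ81}, and chessboard estimates from \cite{FILS78}. Biskup and Koteck\'y \cite{BK06} showed how to transfer chessboard bounds to all translation invariant Gibbs states of a lattice system. For reflection positivity in real time see \cite{Ca11}. Our wave packets are those of the Fourier--Bros--Iagolnitzer transform, and Lemma~\ref{lem:glue} is a several variable form of the gluing argument in \cite{Fr85}. The relation between $e^{-tL_0}$ and modular operators is studied in \cite{BDL07}, and the use of the flip for split inclusions goes back to \cite{DL83}.

\medskip
\noindent{\bf Notation:} We write $x=(x^0,\mathbf x)$ and $p\cdot x=p^0x^0-\mathbf p\mathbf x$. The euclidean norm is $|x|$, and $\bB(p)$ is the euclidean unit ball around $p$. We put $O_r=\{x: |x^0|+|\mathbf x|<r\}$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$.

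\section{Positive definite functions and the relativistic KMS condition}\label{sec:2}

In this section we express the relativistic KMS condition by spectral measures. As in \cite{BJ89}, we work with observables on which the symmetries act norm continuously.

\begin{defn}
A {\it local system} is a unital $C^*$-algebra $\fA$ with a strongly continuous action $\alpha$ of $\R^{1+d}$ and an increasing family $(\fA_r)_{r>0}$ of unital $C^*$-subalgebras. We require that their union $\fA_{\rm loc}$ is dense and that $\alpha_x(\fA_r)\subseteq\fA_{r+2|x|}$. We abbreviate $\alpha_t:=\alpha_{te}$, and KMS states refer to this group.
\end{defn}

In all examples $\fA_r$ consists of observables localized in $O_r$. An invariant state $\omega$ defines the positive definite function $\psi(x)(A,B)=\omega(A\alpha_x(B))$ on $\R^{1+d}$, with values in the bilinear forms on the hermitian part of $\fA_{\rm loc}$. By Bochner's Theorem there are finite positive measures $\mu_A$ with
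\[ \omega(A^*\alpha_x(A))=\int e^{ip\cdot x}\,d\mu_A(p). \]

\begin{defn}\label{def:rkms}
Let $\cC\subseteq\R^{1+d}$ be an open convex set containing $(0,\beta)e$. An invariant state $\omega$ satisfies the {\it KMS condition on $\cC$} if, for all $A,B\in\fA_{\rm loc}$, there is a function $F$ with the following properties. It is holomorphic on $\R^{1+d}+i\cC$, it is continuous on $\R^{1+d}+iK$ for every compact convex polytope $K\subseteq\cC\cup\{0,\beta e\}$, and
\[ F(x)=\omega(A\alpha_x(B)),\qquad F(x+i\beta e)=\omega(\alpha_x(B)A). \]
For $\cC=\cC_\beta$ this is the {\it relativistic KMS condition}.
\end{defn}

Let $\cE(\omega)$ be the set of all $y\in\R^{1+d}$ such that, for all $r,\eps>0$, there is a constant $C$ with
\begin{equation}\label{eq:E}
\mu_A(\bB(p))\leq C\|A\|^2e^{y\cdot p+\eps|p|}\qquad\mbox{for } A\in\fA_r,\ |p|\geq1.
\end{equation}
This set is closed and convex, and it contains $0$. For a $\beta$-KMS state it also contains $\beta e$, because then $\int e^{-\beta p^0}d\mu_A(p)=\omega(AA^*)$.

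\begin{prop}[Characterization of the KMS condition on $\cC$]\label{prop:char}
For an invariant $\beta$-KMS state $\omega$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\omega$ satisfies the KMS condition on $\cC$.
\item[\rm(ii)] For $y\in\cC$ and $r>0$, the integrals $\int e^{-y\cdot p}d\mu_A(p)$ are bounded on the unit ball of $\fA_r$.
\item[\rm(iii)] $\cC\subseteq\cE(\omega)$.
\end{itemize}
In particular, the relativistic KMS condition holds if $a(1,\mathbf n)\in\cE(\omega)$ for all unit vectors $\mathbf n$ and all $a\in(0,\beta/2)$.
\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii): The positive definite function $t\mapsto\omega(A^*\alpha_{ty}(A))$ extends continuously to $0\leq\Im t\leq1$, holomorphically in the interior. Hence the integral in (ii) is finite (\cite[Lemma~B.4]{NO15}). Its square root is a lower semicontinuous seminorm on the Banach space $\fA_r$, and therefore bounded.

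(ii) $\Rightarrow$ (i): Let $\Omega$ be the GNS vector of $\omega$ and $E$ the spectral measure of the translations. Put $F(z)=\int e^{ip\cdot z}\la A^*\Omega,dE(p)B\Omega\ra$. For $\Im z\in K$, the function $|e^{ip\cdot z}|$ is bounded by the sum of its values at the vertices of $K$. This sum is integrable by (ii), the KMS condition and the Cauchy--Schwarz inequality. Continuity and holomorphy follow by dominated convergence, and the KMS condition identifies $F(x+i\beta e)$.

(ii) $\Rightarrow$ (iii) is clear. For the converse, apply \eqref{eq:E} to the points obtained by changing one coordinate of $y$ by $\pm\delta$. For small $\eps$ this gives $\mu_A(\bB(p))\leq C\|A\|^2e^{y\cdot p-\delta'|p|}$ with $\delta'>0$. Now sum over a lattice of balls covering $\R^{1+d}$.

The last assertion holds because $\overline{\cC_\beta}$ is the convex hull of $0$, $\beta e$ and the points $\frac\beta2(1,\mathbf n)$.
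\end{proof}

We also need a test for the ordinary KMS condition. With $f(z)=e^{-(z-i\beta/2)^2}$ and $0<T\leq\infty$, put
\[ D_T(A,B):=\int_{-T}^T\big(f(t)A\alpha_t(B)-f(t+i\beta)\alpha_t(B)A\big)\,dt. \]
Then $D_T(A,B)^*=-D_T(A^*,B^*)$. The integral of $|f|$ over the two segments $\pm T+i[0,\beta]$ is at most $\eta_T:=2\beta e^{\beta^2/4-T^2}$.

\begin{lem}\label{lem:test}
A state $\omega$ is a $\beta$-KMS state if and only if $\omega(D_\infty(A,B))=0$ for all $A,B\in\fA_{\rm loc}$.
\end{lem}

\begin{proof}
Necessity follows from Cauchy's Theorem. By \cite[Prop.~5.3.12]{BR}, the KMS condition holds if the same identity is valid for every function with Fourier transform in $C_c^\infty(\R)$ in place of $f$. Such a function is the convolution of $f$ with a Schwartz function. So it suffices to replace $B$ by $\alpha_s(B)$ and to integrate over $s$.
\end{proof}

\section{Products of wave packets}\label{sec:3}

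This section contains the estimates which are common to all parts of Theorem~\ref{thm:main}. For $a,r>0$ we put $\cR=[-r,r]+i[0,a]$. We write $\Gamma$ for the path from $-r$ to $r$ along the left, upper and right sides of this rectangle.

\subsection{Wave packets}

\begin{lem}\label{lem:packet}
Given $a,\eps,r_0>0$, there are constants $r,c>0$ and $\rho>1$ with the following property. For every contraction $A\in\fA_{r_0}$ and every $p$ with $|p|\geq1$, there is a contraction $B\in\fA_{\rho-1}$ such that:
\begin{itemize}
\item[\rm(a)] $\mu_A(\bB(p))\leq c\,\big(\omega(B^*B)+e^{-2a|p|}\big)$ for every invariant state $\omega$.
\item[\rm(b)] For every $u=(1,\mathbf w)$ with $|\mathbf w|\leq1$, there are a contraction $X_u$ and an entire function $h$ with $\int_\R|h|=1$ such that
\[ \Big\|B-\int_{-r}^rh(s)\alpha_{su}(X_u)\,ds\Big\|+\int_\Gamma|h(z)|\,|dz|\leq c\,e^{a\,p\cdot u+\eps|p|}. \]
The operators $\alpha_{su}(X_u)$, for all such $u$ and $|s|\leq r$, lie in a compact subset of $\fA_{\rho-1}$.
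\end{itemize}
\end{lem}

\begin{proof}
Put $\lambda=\eps/a^2$. Choose $r\geq2a$ with $\lambda r^2\geq16a$, and put $\rho=r_0+6r+1$. Let $\gamma$ be the Gaussian probability measure on $\R^{1+d}$ with density proportional to $e^{-\lambda|p||x|^2/2}$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\gamma(|x|>r)\leq2^{(d+1)/2}e^{-\lambda|p|r^2/4}\leq2^{(d+1)/2}e^{-4a|p|}.
\end{equation}
Define
\[ B:=\int_{|x|\leq r}e^{-ip\cdot x}\alpha_x(A)\,d\gamma(x). \]

(a) Let $\tilde B$ be the same integral over all of $\R^{1+d}$. Then
\[ \omega(\tilde B^*\tilde B)=\int e^{-|q-p|^2/(\lambda|p|)}\,d\mu_A(q)\geq e^{-1/\lambda}\mu_A(\bB(p)), \]
and $\|B-\tilde B\|$ is bounded by \eqref{eq:tail}.

(b) Write $x=su+x'$, with $x'$ in the euclidean orthogonal complement of $u$. Then $\gamma$ is the product of a Gaussian measure in $s$ and a Gaussian probability measure $\gamma'$ in $x'$. Put
\[ X_u:=\int_{|x'|\leq r}e^{-ip\cdot x'}\alpha_{x'}(A)\,d\gamma'(x'),\qquad
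h(z):=|u|\sqrt{\frac{\lambda|p|}{2\pi}}\;e^{-iz\,p\cdot u-\lambda|p||u|^2z^2/2}. \]
The cylinder $|s|,|x'|\leq r$ contains the ball $|x|\leq r$. So the norm in (b) is bounded by \eqref{eq:tail}. As $1\leq|u|^2\leq2$, we have
\[ |h(s+ib)|\leq|h(s)|\,e^{b\,p\cdot u+\lambda|p|b^2}. \]
Therefore the upper side of $\cR$ contributes at most $e^{a\,p\cdot u+\eps|p|}$. Since $\lambda(r^2/2-a^2)\geq4a$ and $|p\cdot u|\leq\sqrt2|p|$, the vertical sides contribute at most a constant times $|p|^{1/2}e^{(\sqrt2-4)a|p|}$. This and \eqref{eq:tail} are bounded by a constant times $e^{-2a|p|}\leq e^{a\,p\cdot u}$.

Finally, all $\alpha_{su}(X_u)$ lie in the closed absolutely convex hull of $\{\alpha_x(A):|x|\leq3r\}$, which is compact.
\end{proof}

We isolate the property in (b). The numbers $a$ and $r$ are fixed.

\begin{defn}
Let $Q$ be a selfadjoint operator and $\cM$ a von Neumann algebra on $\cH$, and write $X(s)=e^{isQ}Xe^{-isQ}$. For $\kappa>0$, let $\cK(Q,\cM,\kappa)$ be the set of contractions $B\in\cM$ for which there are an entire function $h$ and a contraction $X$ with $X(s)\in\cM$ for $|s|\leq r$ and
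\[ \Big\|B-\int_{-r}^rh(s)X(s)\,ds\Big\|+\int_\Gamma|h(z)|\,|dz|\leq\kappa. \]
\end{defn}

If $W$ is unitary or antiunitary, then
\begin{equation}\label{eq:cov}
W\cK(Q,\cM,\kappa)W^{-1}=\cK(WQW^{-1},W\cM W^{-1},\kappa).
\end{equation}
In the antiunitary case one replaces $h(z)$ by $\overline{h(-\overline z)}$.

\subsection{Commuting families}

\begin{lem}\label{lem:glue}
Let $Q\geq0$. Let $X_1,\ldots,X_n$ be contractions such that $X_j(s)$ and $X_k(s')$ commute for $j\neq k$ and $|s|,|s'|\leq r$. Then
\[ G(s_1,\ldots,s_n)=X_1(s_1)\cdots X_n(s_n)e^{-aQ} \]
extends to a strongly continuous function on $\cR^n$ which is holomorphic in the interior of $\cR$ in each variable separately. It satisfies $\|G(z)\|\leq1$ and $\|G(z)\|_1\leq\Tr e^{-aQ}$.
\end{lem}

\begin{proof}
For $\Im z_1\leq\cdots\leq\Im z_n$ put
\begin{equation}\label{eq:G}
G(z)=e^{iz_1Q}X_1e^{i(z_2-z_1)Q}X_2\cdots X_ne^{-(a+iz_n)Q}.
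\end{equation}
For any other order of the imaginary parts, use the same formula with permuted indices. If $\Im z_j=\Im z_{j+1}$, then \eqref{eq:G} contains the factor $X_j(\Re z_j)X_{j+1}(\Re z_{j+1})$, in which the order can be changed. So the definitions agree on overlaps, and $G$ is strongly continuous. As a function of $z_j$ it is holomorphic off finitely many horizontal lines, and Morera's Theorem removes these lines.

The exponentials in \eqref{eq:G} have absolute values $e^{-t_kQ}$ with $t_k\geq0$ and $\sum_kt_k=a$. This gives the first bound. The second follows from H\"older's inequality for Schatten norms.
\end{proof}

\begin{prop}[Product estimate]\label{prop:product}
Let $\cM_1,\ldots,\cM_n$ be mutually commuting von Neumann algebras.
\begin{itemize}
\item[\rm(a)] If $Q\geq0$ and $B_j\in\cK(Q,\cM_j,\kappa)$ for all $j$, then $\|B_1\cdots B_ne^{-aQ}\|\leq\kappa^n$.
\item[\rm(b)] Let $H,P$ be strongly commuting selfadjoint operators with $|P|\leq H$ and $\Tr e^{-tH}<\infty$ for $t>0$. Suppose that each $B_j$ lies in $\cK(H+P,\cM_j,\kappa)$ or in $\cK(H-P,\cM_j,\kappa)$. Then, for $\beta>2a$,
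\[ \Tr\Big(e^{-\beta H}\prod_{j=1}^nB_j^*B_j\Big)\leq\kappa^n\,\Tr e^{-(\beta-2a)H}. \]
\end{itemize}
\end{prop}

\begin{proof}
(a) Write $B_j=B_j'+B_j''$ with $B_j'=\int_{-r}^rh_j(s)X_j(s)\,ds$. Both summands lie in $\cM_j$. Let $S\subseteq\{1,\ldots,n\}$. By Lemma~\ref{lem:glue} we may replace $[-r,r]$ by $\Gamma$ in one variable after the other, which gives
\[ \Big\|\prod_{j\in S}B_j'\;e^{-aQ}\Big\|\leq\prod_{j\in S}\int_\Gamma|h_j|\,|dz|. \]
Now expand $\prod_j(B_j'+B_j'')$, move the factors $B_j''$ to the left, and sum over $S$.

(b) Write $B_1\cdots B_n=B_+B_-=B_-B_+$, sorting the factors by the sign in $H\pm P$. Let $\xi$ be a joint unit eigenvector of $H$ and $P$ with eigenvalues $E$ and $k$. As $B_\pm$ are contractions, (a) gives
\[ \|B_+B_-\xi\|^2\leq\|B_+\xi\|\,\|B_-\xi\|\leq\kappa^ne^{a(E+k)}e^{a(E-k)}=\kappa^ne^{2aE}. \]
Multiply by $e^{-\beta E}$ and sum over an orthonormal basis of such vectors.
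\end{proof}

\section{Reflection positivity on tori}\label{sec:4}

We now prove Theorem~\ref{thm:main}(iii), where the mechanism is most easily seen. Let $\T_L^d=\R^d/L\Z^d$. Let $r_k$ be the reflection of $\R\times\T_L^d$ which changes the signs of $x^0$ and $x^k$.

\begin{defn}\label{def:periodic}
A local system has {\it reflection positive periodic boundary conditions} if the following data are given for an unbounded set of $L\geq1$. There is a Hilbert space $\cH_L$ with an isotone net of von Neumann algebras $\cM_L(O)$, indexed by the open subsets of $\T_L^d$. There is a representation $U_L$ of the group generated by the translations of $\R\times\T_L^d$ and the $r_k$, where the $U_L(r_k)$ are antiunitary and $U_L(x)=e^{i(x^0H-\mathbf x\mathbf P)}$. We require:
\begin{itemize}
\item[(P1)] Algebras of disjoint sets commute. The net is covariant under spatial translations and the $r_k$.
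\item[(P2)] There is a representation $\pi_L$ of $\fA_{L/4}$ on $\cH_L$. For $A\in\fA_r$ and $r+2|x|\leq L/4$, it satisfies $\pi_L(A)\in\cM_L(\{|\mathbf y|<r\})$ and $\pi_L(\alpha_x(A))=U_L(x)\pi_L(A)U_L(x)^{-1}$.
\item[(P3)] $|P^k|\leq H$ for $k=1,\ldots,d$, and $|\log\Tr e^{-tH}|\leq c(t)L^d$ for every $t>0$.
\item[(P4)] The Gibbs state $\varphi_L=\Tr(e^{-\beta H}\,\cdot\,)/\Tr e^{-\beta H}$ satisfies
\[ \varphi_L\big(U_L(r_k)AU_L(r_k)\,A\big)\geq0\qquad\mbox{for } A\in\cM_L(\{0<x^k<L/2\}). \]
\end{itemize}
An {\it equilibrium state} is a pointwise limit point on $\fA_{\rm loc}$, for $L\to\infty$, of functionals $\nu_L\circ\pi_L$. Here the $\nu_L$ are normal states of $B(\cH_L)$, invariant under spatial translations, whose relative entropy satisfies $S(\nu_L|\varphi_L)=o(L^d)$.
\end{defn}

The last condition says that $\nu_L$ minimizes the free energy up to $o(L^d)$. The choice $\nu_L=\varphi_L$ shows that equilibrium states exist. Since a multiple of $L^d$ may be added to $H$, condition (P3) allows for a Casimir energy.

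\begin{thm}[Periodic boundary conditions]\label{thm:torus}
Every equilibrium state $\omega$ is an invariant $\beta$-KMS state. It satisfies the KMS condition on
\[ \cC=\{y: |y^1|+\cdots+|y^d|<\min(y^0,\beta-y^0)\}. \]
Suppose, in addition, that ${\rm SO}_d(\R)$ acts on $\fA$, compatibly with $\alpha$ and preserving each $\fA_r$, and that $\omega$ is invariant under this action. Then $\omega$ satisfies the relativistic KMS condition.
\end{thm}

For the proof, given $\rho$ and a large $L$, we choose $\ell\in[2\rho,4\rho]$ such that $L/\ell$ is an even integer. We put $\Lambda_L=2\ell\Z^d/L\Z^d$. For $X\in\fA_\rho$ and $\mathbf x\in\Lambda_L$, let $X_{\mathbf x}$ be the translate of $\pi_L(X)$ by $\mathbf x$. These operators commute for different $\mathbf x$.

\begin{lem}\label{lem:entropy}
Let $X=X^*\in\fA_\rho$. Suppose that $|\varphi_L(\prod_{\mathbf x\in S}X_{\mathbf x})|\leq\eta^{|S|}$ for all large $L$ and all $S\subseteq\Lambda_L$. Then $|\omega(X)|\leq\eta$ for every equilibrium state $\omega$.
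\end{lem}

\begin{proof}
For small real $\lambda$ put $Y=\sum_{\mathbf x\in\Lambda_L}\log(\1+\lambda X_{\mathbf x})$. Expanding the product gives $\varphi_L(e^Y)\leq(1+|\lambda|\eta)^{|\Lambda_L|}$. The entropy inequality $\nu_L(Y)\leq S(\nu_L|\varphi_L)+\log\varphi_L(e^Y)$ and the invariance of $\nu_L$ therefore lead to
\[ \omega(\log(\1+\lambda X))\leq|\lambda|\eta. \]
Divide by $|\lambda|$ and let $\lambda$ tend to $0$ from either side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
{\it Step 1: The KMS condition.} Let $A,B\in\fA_{r_0}$ be contractions and $\rho=r_0+2T$. Apply Lemma~\ref{lem:glue} with $Q=H$, $a=\beta$ and $r=T$ to the operators $B_{\mathbf x}$, $\mathbf x\in S$. The variables on the upper side of $\cR$ correspond to factors on the right of $e^{-\beta H}$. Hence, by cyclicity of the trace,
\[ \Tr\Big(e^{-\beta H}\prod_{\mathbf x\in S}D_T(A,B)_{\mathbf x}\Big)
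=\Tr\Big(\prod_{\mathbf x\in S}A_{\mathbf x}\int G(z)\prod_{\mathbf x\in S}f(z_{\mathbf x})\,dz_{\mathbf x}\Big), \]
where each variable runs over the lower side minus the upper side. We replace this chain by the two vertical sides. The trace norm bound then shows that the expression is at most $\eta_T^{|S|}\Tr e^{-\beta H}$ in absolute value.

The same argument applies if $(A,B)$ is replaced by $(A^*,B^*)$ at some sites. So Lemma~\ref{lem:entropy} applies to $X=D_T(A,B)+D_T(A,B)^*$ with $\eta=2\eta_T$. Letting $T\to\infty$, and also replacing $A$ by $iA$, we find $\omega(D_\infty(A,B))=0$. By Lemma~\ref{lem:test}, $\omega$ is a KMS state. In particular it is invariant under time translations. Spatial invariance is inherited from the $\nu_L$.

{\it Step 2: Mirror images.} Fix $a\in(0,\beta/2)$, $\eps,r_0>0$ and $u=(1,\pm\mathbf e_k)$. For $A$ and $p$ as in Lemma~\ref{lem:packet}, take $B$ and $\rho$ from that lemma. Put $F=B^*B$ and $\kappa=ce^{a\,p\cdot u+\eps|p|}$.

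The hyperplanes $x^j\in\ell(\Z+\frac12)$ divide the torus into cubes. The corresponding conjugates of the $r_j$ generate a group $W$ of order $n=(L/\ell)^d$. It permutes the cubes simply transitively and contains $\Lambda_L$. For $g\in W$ put $B_g=U_L(g)\pi_L(B)U_L(g)^{-1}$ and $F_g=B_g^*B_g$. Conjugation with $U_L(g)$ fixes $H$ and maps $P^k$ to $\pm P^k$. By Lemma~\ref{lem:packet}(b) and \eqref{eq:cov}, the $B_g$ therefore satisfy the hypotheses of Proposition~\ref{prop:product}(b). With (P3) we obtain a constant $C$, independent of $L$, $A$ and $p$, such that
\[ m(S):=(C\kappa)^{-|S|}\,\varphi_L\Big(\prod_{g\in S}F_g\Big),\qquad S\subseteq W, \]
satisfies $m(W)<1$.

{\it Step 3: The chessboard argument} (\cite{FILS78}). Any of our hyperplanes, together with the opposite one, divides the torus into two halves. Let $S_+$ and $S_-$ be the symmetric sets which agree with $S$ on the first and on the second half, respectively. Then $|S_+|+|S_-|=2|S|$. So the Cauchy--Schwarz inequality for the form in (P4) gives $m(S)^2\leq m(S_+)m(S_-)$. If $S$ maximizes $m$, then $S_+$ and $S_-$ do as well.

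Suppose that some maximizer is non-empty. Reflecting in a face of a block of cubes contained in it, we can double this block until it fills the torus. Then $W$ is a maximizer, which contradicts $m(W)<1=m(\emptyset)$. Hence $m(S)\leq1$ for all $S$.

Lemma~\ref{lem:entropy} now yields $\omega(F)\leq C\kappa$, and Lemma~\ref{lem:packet}(a) shows that $au\in\cE(\omega)$. Thus the closed convex set $\cE(\omega)$ contains $0$, $\beta e$ and all $\frac\beta2(1,\pm\mathbf e_k)$, hence also $\cC$. If $\omega$ is rotation invariant, then so is $\cE(\omega)$. Both assertions now follow from Proposition~\ref{prop:char}.
\end{proof}

\section{Reflection positivity from modular theory}\label{sec:5}

In this section only the vacuum theory is given. Reflection positivity will come from the modular objects of the vacuum, through Lemmas~\ref{lem:borchers} and~\ref{lem:HS} of the appendix.

\subsection{Conformal nets}

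Let $d\geq2$, and let $G$ be the simply connected covering of ${\rm SO}_{2,d+1}(\R)_0$, acting conformally on the cylinder $\R\times\bS^d$. We write $(\tau,\zeta_0,\ldots,\zeta_d)$ for the points of the cylinder and $\chi$ for the distance of $\zeta$ from the pole $\zeta_0=1$. We embed Minkowski space by $x^0\pm|\mathbf x|=2\tan\frac{\tau\pm\chi}2$. The origin $o$ then lies over the pole, and the differential of the embedding at $o$ is the identity.

A {\it conformal net} is an isotone, local, additive net $\cA$ of von Neumann algebras on Minkowski space, covariant under a positive energy representation $U$ of $G$ with a cyclic invariant unit vector $\Omega$. We use the following results of Brunetti, Guido and Longo \cite{BGL93}. The net extends to a local covariant net on the cylinder. For a spherical cap $K$, let $\cA(K)$ be the algebra of the double cone with base $\{0\}\times K$. Then $\Omega$ is cyclic and separating for $\cA(K)$. If $K$ is a hemisphere, then the modular conjugation of $\cA(K)$ implements, on the net and on $U(G)$, the reflection in $\partial K$ combined with $\tau\mapsto-\tau$.

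For a conformal vector field $\xi$ we write $U(\exp s\xi)=e^{isQ(\xi)}$. The conformal Hamiltonian is $L_0=Q(\partial_\tau)$. The elements of $\cA(O_r)$ with norm continuous $G$-orbit maps form $C^*$-algebras $\fA_r$, which define a local system.

Let $\pi_R$ be the automorphism induced by the dilation $x\mapsto x/R$, and let $\varphi_R$ be the Gibbs state of $H=L_0/R$ at inverse temperature $\beta$. The {\it Gibbs state on the sphere of radius $R$} is $\omega_R:=\varphi_R\circ\pi_R$.

\begin{thm}[Conformal nets]\label{thm:conf}
Suppose that $\Tr e^{-tL_0}\leq\exp(c_0t^{-d})$ for $0<t\leq1$. Then every weak-$*$ limit point $\omega$ of the states $\omega_R$, $R\to\infty$, is an invariant $\beta$-KMS state and satisfies the relativistic KMS condition.
\end{thm}

\begin{proof}
{\it Step 1: The KMS condition.} For a conformal vector field $\xi$, put $\xi^R(x)=\xi(x/R)$ in Minkowski coordinates. Then
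\begin{equation}\label{eq:contract}
\pi_R(Q(\xi^R))=Q(\xi)/R\qquad\mbox{and}\qquad\xi^R\to\xi(o),
\end{equation}
where $\xi(o)$ is regarded as a translation. The convergence is uniform on bounded subsets of the Lie algebra.

The state $\omega_R$ is invariant under the flow of $\xi^R$ for every Killing field $\xi$ of the cylinder. It is a $\beta$-KMS state for the flow of $(\partial_\tau)^R$. By \eqref{eq:contract}, these flows converge to translations, pointwise in norm on $\fA$. Hence $\omega$ is invariant. By Lemma~\ref{lem:test} and dominated convergence it is a KMS state.

{\it Step 2: Two positivity properties.} Let $R_k(\theta)$ be the rotation in the $(\zeta_0,\zeta_k)$-plane, and let $\eta$ be the generator of $R_1$. The field $\partial_\tau\pm\eta$ is the sum of the lightlike translation $(1,\pm\mathbf e_1)$ and its conjugate under $R_1(\pi)$. Therefore $P:=Q(\eta)/R$ satisfies $|P|\leq H$.

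Next, $\partial_\tau$ is the mean of two conjugates of the Minkowski time translation. In the coordinates $v=\tau\pm\chi$ they are $(1-\sin v)\partial_v$ and $(1+\sin v)\partial_v$. Their flows map the double cone $|\tau|+\chi<\pi/2$ into itself, for positive and for negative times, respectively. By Lemma~\ref{lem:borchers} and rotation invariance, $e^{-tL_0}$ is completely positive for the algebra $\cA(K)$ of every hemisphere. We apply Lemma~\ref{lem:HS} with $S=\1$, $T=e^{-\beta H/2}$, $A_1=F^{1/2}$ and $A_2=\1$. This gives
\begin{equation}\label{eq:rp}
\varphi_R(F)^2\leq\varphi_R(F\,J_KFJ_K)\qquad\mbox{for }0\leq F\in\cA(K),
\end{equation}
where $J_K$ is the modular conjugation of $\cA(K)$.

{\it Step 3: Mirror images.} Fix $a\in(0,\beta/2)$ and $u=(1,\mathbf n)$ with $|\mathbf n|=1$. We choose the axes such that $\mathbf n=\mathbf e_1$. Fix $r_0>0$ and $\eps\in(0,1)$ with $\cos^d\eps\geq\frac34$. For $A$ and $p$ as in Lemma~\ref{lem:packet}, take $B$ and $\rho$ from that lemma and put $F=B^*B$. Then $\pi_R(\fA_\rho)\subseteq\cA(K_0)$, where $K_0$ is the cap of radius $\rho/R$ around the pole.

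For large $R$ put $\delta=8\rho/R$ and choose $m$ with $\eps/2<2^m\delta\leq\eps$. Let $r_k$ change the signs of $\tau$ and $\zeta_k$. Consider the $n=2^{md}$ transformations
\[ g=R_d(i_d\delta)r_d^{i_d}\cdots R_1(i_1\delta)r_1^{i_1},\qquad0\leq i_k<2^m. \]
They are implemented by unitary or antiunitary operators $U_g$. Put $B_g=U_g\pi_R(B)U_g^{-1}$. We claim that the caps $gK_0$ are disjoint and that
\begin{equation}\label{eq:multi}
\omega_R(F)^n\leq\varphi_R\Big(\prod_gB_g^*B_g\Big).
\end{equation}

We build up the product one direction at a time. Suppose that the directions $1,\ldots,k-1$ have been treated. The centers of the caps obtained so far satisfy $\zeta_k=0$ and $\zeta_0\geq\frac34$. Hence $\theta_k:=\arg(\zeta_0+i\zeta_k)$ satisfies $|\theta_k|\leq\delta/4$ on these caps. Now apply \eqref{eq:rp} successively to the hemispheres bounded by
\[ \theta_k=(2^j-\tfrac12)\delta,\qquad j=0,\ldots,m-1. \]
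Before step $j$ we have the copies with $0\leq i_k<2^j$, and they all lie strictly on one side of the mirror. The reflection is $R_k((2^{j+1}-1)\delta)r_k$. It produces exactly the copies with $2^j\leq i_k<2^{j+1}$. This proves the claim.

{\it Step 4: The estimate.} Each $g$ is the product of a rotation at distance at most $d\eps$ from the identity and of some of the $r_k$. So, for a suitable sign depending on $g$,
\[ U_g^{-1}(H\pm P)U_g=Q(\partial_\tau+\eta_g)/R. \]
Here $\eta_g$ is a skew-symmetric matrix conjugate to $\eta$ with $\|\eta_g-\eta\|\leq2d\eps$. The vector $u_g=(1,\eta_g(o))$ is admissible in Lemma~\ref{lem:packet}(b), and $|u_g-u|\leq2d\eps$.

By \eqref{eq:contract}, the flow of $(\partial_\tau+\eta_g)^R$ at time $s$ differs from the translation $su_g$ by an element of $G$ which tends to the identity, uniformly in $g$ and $|s|\leq r$. For large $R$ it therefore moves $X_{u_g}$ within $\fA_\rho$. By the compactness assertion in Lemma~\ref{lem:packet}(b), it approximates $\alpha_{su_g}(X_{u_g})$ uniformly in norm. Using \eqref{eq:cov}, we obtain for all sufficiently large $R$ (depending on $A$ and $p$) and all $g$ that
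\[ B_g\in\cK(H\pm P,\cA(gK_0),\kappa),\qquad\kappa:=2c\,e^{a\,p\cdot u+(1+2ad)\eps|p|}. \]
We have $\Tr e^{-\beta H}\geq1$ and $n\geq(\eps R/16\rho)^d$. So \eqref{eq:multi} and Proposition~\ref{prop:product}(b) give
\[ \omega_R(F)\leq\kappa\big(\Tr e^{-(\beta-2a)L_0/R}\big)^{1/n}
\leq\kappa\exp\Big(c_0\Big(\frac{16\rho}{\eps(\beta-2a)}\Big)^d\Big). \]
The last factor does not depend on $R$, $A$ or $p$. The bound passes to $\omega$. As $\eps$ is arbitrarily small, Lemma~\ref{lem:packet}(a) yields $au\in\cE(\omega)$. Now apply Proposition~\ref{prop:char}.
\end{proof}

\subsection{Borchers triples}

Let $d=1$. A {\it Borchers triple} $(\cM,U,\Omega)$ consists of a von Neumann algebra $\cM$ on $\cH$, a cyclic and separating unit vector $\Omega$, and a representation $U(x)=e^{i(x^0H-x^1P)}$ of $\R^2$. One requires that $U$ fixes $\Omega$, that $|P|\leq H$, and that $U(x)\cM U(x)^{-1}\subseteq\cM$ for $x^1\geq|x^0|$. By Borchers' Theorem \cite{Bo92}, the modular conjugation satisfies $JU(x)J=U(-x)$.

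A subscript $b\in\R$ denotes the translate by $(0,b)$. The local algebras are $\cA(b,b')=\cM_b\cap\cM_{b'}'$. The elements of $\cA(-r,r)$ with norm continuous translates form algebras $\fA_r$, which define a local system. We assume the split property and the energy nuclearity condition of \cite{BW86}:
\begin{itemize}
\item[(S)] For some $s>0$ there is a type I factor $\cN$ with $\cM_s\subseteq\cN\subseteq\cM$.
\item[(N)] For all $t,L>0$, the map $\cA(0,L)\to\cH$, $A\mapsto e^{-tH}A\Omega$, is nuclear, with nuclear norm at most $e^{c(t)(1+L)}$.
\end{itemize}

We first construct boundary conditions which are compatible with reflections. Let $\Sigma\in\cN\otimes\cN$ be the selfadjoint unitary which flips the two type I factors. Put $\Sigma'=(J\otimes J)\Sigma(J\otimes J)$. With the vacuum state $\omega_0$ we define, for $b<b'$,
\[ Y(b,b'):=({\rm id}\otimes\omega_0)(\Sigma'_b\Sigma_{b'}),\qquad Z(L):=\|Y(0,L)e^{-\beta H/2}\|_2^2. \]
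The operator $Y(b,b')$ is a selfadjoint contraction which commutes with $\cA(b,b')$. For a positive $F\in\cA(b,b')$ and margins $l,l'>0$ we also put
\[ Z(l,F,l'):=\|Y(b-l,b'+l')F^{1/2}e^{-\beta H/2}\|_2^2. \]
Here the interval $(b,b')$ is regarded as part of the datum $F$.

\begin{lem}\label{lem:walls}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] $\|Y(0,L)e^{-tH}\|_1\leq e^{c(t)(1+2s+L)}$.
\item[\rm(b)] Let $\overline F=J_bFJ_b$, and regard $\overline FF$ as an element of $\cA(2b-b',b')$. Then
\[ Z(l,F,l')^2\leq Z(2l)\,Z(l',\overline FF,l'). \]
\item[\rm(c)] $\inf_LZ(L)>0$, and there is a $\sigma\geq0$ with $\lim_{L\to\infty}Z(L+x)/Z(L)=e^{\sigma x}$ for all $x\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\Phi$ be the flip of $\cH\otimes\cH$. The unitary $\Phi\Sigma'_0\Sigma_L$ commutes with $\1\otimes\cM_{L+s}$ and with $\1\otimes\cM_{-s}'$. For $\xi\in\cH$, its slice
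\[ A_\xi=(\la\Omega,\,\cdot\;\xi\ra\otimes{\rm id})(\Phi\Sigma_0'\Sigma_L) \]
therefore lies in $\cA(-s,L+s)$. It satisfies $\|A_\xi\|\leq\|\xi\|$ and $A_\xi\Omega=Y(0,L)\xi$. Thus $e^{-tH}Y(0,L)$ is the composition of a contraction with a translate of the map in (N).

(b) We work with the algebra $\cM_b\otimes\cM_b$ and the vector $\tilde\Omega=\Omega\otimes\Omega$. Let $P_\Omega$ be the projection onto $\Omega$. The operator $S=\1\otimes P_\Omega$ is completely positive, because it is induced by the slice map ${\rm id}\otimes\omega_0$. By Lemma~\ref{lem:borchers}, applied to $(H\pm P)\otimes\1$, the operator $T=(e^{-\beta H/2}\otimes\1)S$ is completely positive too. Now use Lemma~\ref{lem:HS} with $A_1=\Sigma_{b'+l'}(F^{1/2}\otimes\1)$ and $A_2=\Sigma_{b+l}$. Note that $j(A_2)=\Sigma'_{b-l}$, and that all operators involved are Hilbert--Schmidt by (a).

(c) With the modular operator $\Delta$ of $\cM_{L/2}\otimes\cM_{L/2}$, we have
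\[ Z(L)^{1/2}\geq\la\tilde\Omega,\Sigma_0'\Sigma_L\tilde\Omega\ra=\|\Delta^{1/4}\Sigma_L\tilde\Omega\|^2\geq\la\tilde\Omega,\Sigma\tilde\Omega\ra^2. \]
Here $\la\tilde\Omega,\Sigma\tilde\Omega\ra=\Tr\varrho^2>0$, where $\varrho$ is the density matrix of $\omega_0$ on $\cN$. The argument for (b), with $F=\1$ and $b=b'$, gives $Z(l+l')^2\leq Z(2l)Z(2l')$. Being locally bounded, $\log Z$ is therefore convex. It is bounded below and, by (a), grows at most linearly. So its slope converges to some $\sigma\in[0,\infty)$.
\end{proof}

The {\it local Gibbs states} are
\begin{equation}\label{eq:localgibbs}
\omega_L(A):=Z(2L)^{-1}\Tr(A\,Ye^{-\beta H}Y),\qquad Y=Y(-L,L).
\end{equation}

\begin{thm}[Borchers triples]\label{thm:borchers}
Assume {\rm(S)} and {\rm(N)}. Consider the weak-$*$ closed convex hull of the translates of the limit points of $\omega_L$, $L\to\infty$. It consists of $\beta$-KMS states, it contains invariant states, and all its invariant states satisfy the relativistic KMS condition.
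\end{thm}

\begin{proof}
Let $\omega'$ be a limit point. For the KMS condition we argue in the spirit of \cite{BJ89}. For local contractions $A,B$, consider
\[ Z(2L)^{-1}\Tr\big(AYe^{izH}Be^{-(\beta+iz)H}Y\big),\qquad0\leq\Im z\leq\beta. \]
By Lemma~\ref{lem:walls}(a) and (c), this function is continuous, holomorphic in the interior, and bounded by $e^{CL}$ for large $L$. For $|t|\leq L/2$ and large $L$, the operator $\alpha_t(B)$ commutes with $Y$. So the values at $t$ and $t+i\beta$ are $\omega_L(A\alpha_t(B))$ and $\omega_L(\alpha_t(B)A)$. Cauchy's Theorem gives $|\omega_L(D_{L/2}(A,B))|\leq\eta_{L/2}e^{CL}\to0$. By Lemma~\ref{lem:test}, $\omega'$ and all states in the hull are KMS states. The hull contains invariant states by the Markov--Kakutani Theorem.

Fix $a\in(0,\beta/2)$, $t\in(0,\beta-2a)$, $\eps,r_0>0$ and $u=(1,\pm1)$. Take $B$ and $\rho$ from Lemma~\ref{lem:packet}, and put $\kappa=ce^{a\,p\cdot u+\eps|p|}$ and $F=B^*B\in\cA(-\rho,\rho)$. Iterating Lemma~\ref{lem:walls}(b), we get for $n=2^k$
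\[ Z(l,F,l')\leq Z(2l)^{1/2}\,Z(2l')^{1/2-1/n}\,Z(l',\mathbf B^*\mathbf B,l')^{1/n}. \]
Here $\mathbf B$ is a product of $n$ translates or mirror images of $B$, localized in adjacent intervals of length $2\rho$.

All $J_b$ commute with $Q=H\mp P$, and $0\leq Q\leq2H$. Proposition~\ref{prop:product}(a) thus gives $\|\mathbf Be^{-2aH}\|\leq\kappa^n$. Let $E_m$ be the spectral projection of $H$ for $[m,m+1)$, and let $Y$ now be the operator occurring in $Z(l',\mathbf B^*\mathbf B,l')$. Since $Y$ and $\mathbf B$ are commuting contractions,
\[ \|Y\mathbf BE_m\|_2^2\leq\|\mathbf BE_m\|\,\|YE_m\|_1\leq\kappa^ne^{(2a+t)(m+1)}\|Ye^{-tH}\|_1. \]
Multiply by $e^{-\beta m}$ and sum over $m\geq0$. With Lemma~\ref{lem:walls}(a) we get $Z(l',\mathbf B^*\mathbf B,l')\leq C(l')\big(\kappa e^{2\rho c(t)}\big)^n$. Letting $n\to\infty$, we arrive at
\[ Z(l,F,l')\leq\kappa\,e^{2\rho c(t)}\,Z(2l)^{1/2}Z(2l')^{1/2}. \]

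For fixed $b\in\R$ put $l=L+b-\rho$ and $l'=L-b-\rho$, and divide by $Z(2L)$. The left side becomes $\omega_L(F_b)$. By Lemma~\ref{lem:walls}(c), the quotient of partition functions on the right tends to $e^{-2\sigma\rho}\leq1$. Hence $\omega'(F_b)\leq\kappa e^{2\rho c(t)}$ for all $b$. The same bound follows for $\omega(F)$ if $\omega$ is an invariant state in the hull. Lemma~\ref{lem:packet}(a) gives $au\in\cE(\omega)$, and Proposition~\ref{prop:char} completes the proof.
\end{proof}

\section{A KMS state which is not relativistic}\label{sec:6}

In this section we prove Theorem~\ref{thm:counter}. The example uses chemical potentials, which do not change the time evolution of the observables.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
{\it The net.} Let $d=3$. Take independent free complex scalar fields $\phi_n$ of masses $m_n=4^n$, $n\geq1$, and put $\epsilon_n(\mathbf k)=(m_n^2+\mathbf k^2)^{1/2}$. Let $\cA(O)$ be the part of the local von Neumann algebra of these fields which is invariant under all phase rotations $\phi_n\mapsto e^{i\theta_n}\phi_n$. This net is local and Poincar\'e covariant, with positive energy and a mass gap. As $\sum_ne^{-tm_n}$ grows only logarithmically for $t\to0$, the field net satisfies energy nuclearity \cite{BW86,BJ86}. Hence so does $\cA$. Let $\fA_r$ consist of the elements of $\cA(O_r)$ with norm continuous translates.

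{\it The state.} Let $\omega$ be the gauge invariant quasifree state whose particles and antiparticles have the occupation numbers
\[ \varrho_n^\pm=\big(e^{\beta(\epsilon_n\mp\lambda_n)}-1\big)^{-1},\qquad\lambda_n:=m_n-m_n^{1/4}. \]
It is invariant under translations and rotations. Its energy density is finite, because
\[ \sum_n\int\epsilon_n(\varrho_n^++\varrho_n^-)\,d\mathbf k\leq C\sum_nm_n^4e^{-\beta m_n^{1/4}}<\infty. \]

The difference between the two-point functions of $\omega$ and of the vacuum is the covariance of a stationary Gaussian random solution of the classical field equations. The state $\omega$ is the average of the corresponding coherent states, and the random solution has the same mean energy density. After multiplication by a test function, its Cauchy data therefore have finite energy almost surely. Since $\epsilon_n\geq1$, they define a vector in the one-particle space. On each local algebra, $\omega$ is thus a mixture of vector states of the vacuum representation. So $\omega$ is locally normal.

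On the field algebra, $\omega$ is a $\beta$-KMS state for the time translations combined with a one-parameter group of phase rotations. On $\fA$ it is therefore a $\beta$-KMS state for $\alpha_t$. We use the Araki--Woods representation \cite{AW63}, a Fock space with vacuum vector $\Omega$. Its one-particle space consists of excitations with energy-momentum $(\epsilon_n,\mathbf k)$ and of holes with energy-momentum $-(\epsilon_n,\mathbf k)$. The energy has absolutely continuous spectrum on $\Omega^\perp$, so the only time invariant vectors are the multiples of $\Omega$. The center of the GNS algebra of a KMS state is fixed by the dynamics. Hence $\omega|_\fA$ is factorial.

{\it Failure of analyticity.} Let $y=(\beta/2,\mathbf v)$ with $\mathbf v\neq0$. Every open set containing $(0,\beta)e$ contains such a point. By Proposition~\ref{prop:char}, it suffices to show that $\int e^{-y\cdot p}d\mu_A$ is unbounded on the unit ball of $\fA_2$.

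Choose a non-zero test function $\chi\geq0$ supported in the unit ball of $\R^3$. Put
\[ \mathbf k_n=\sqrt{m_n}\,\frac{\mathbf v}{|\mathbf v|},\qquad f_n(\mathbf x)=\sqrt{m_n}\cos(\mathbf k_n\mathbf x)\chi(\mathbf x),\qquad\xi_n=\frac{\hat f_n}{\sqrt{2\epsilon_n}}. \]
The time zero field $N=\phi_n(f_n)$ is a normal operator. In the state $\omega$ it is a complex Gaussian variable with variance $s_n=\int(1+\varrho_n^++\varrho_n^-)|\xi_n|^2$, and the $s_n$ are bounded. The operator $A_n=e^{-N^*N}$ is a contraction in $\cA(O_1)$.

The two-particle component of $A_n\Omega$ is $c_n(N^*N-s_n)\Omega$, where
\[ c_n=s_n^{-2}\,\omega\big(e^{-N^*N}(N^*N-s_n)\big)=-(1+s_n)^{-2}. \]
The one-particle vectors $N^*\Omega$ and $N\Omega$ carry opposite charges. So the spectral measure of $(N^*N-s_n)\Omega$ is the convolution of their spectral measures. We keep only the excitation part of $N^*\Omega$ and the hole part of $N\Omega$. This gives
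\[ \int e^{-y\cdot p}d\mu_{A_n}\geq c_n^2\int|\xi_n|^2e^{-\beta\epsilon_n/2+\mathbf v\mathbf k}\,d\mathbf k\;\int\varrho_n^+|\xi_n|^2e^{\beta\epsilon_n/2-\mathbf v\mathbf k}\,d\mathbf k. \]
Restrict the two integrals to the unit balls around $\mathbf k_n$ and $-\mathbf k_n$, respectively. On these balls $m_n\leq\epsilon_n\leq m_n+2$, and the integral of $|\xi_n|^2$ over each is bounded below for large $n$. Using $\varrho_n^+\geq e^{-\beta(\epsilon_n-\lambda_n)}$, we find a constant $c>0$ with
\[ \int e^{-y\cdot p}d\mu_{A_n}\geq c\,\exp\big(2|\mathbf v|\sqrt{m_n}-\beta m_n^{1/4}\big)\longrightarrow\infty. \]
Averaging the translates of $A_n$ over small neighborhoods of $0$ produces contractions in $\fA_2$. By Fatou's Lemma, the integrals are unbounded on these as well.
\end{proof}

\begin{rem}
The reflections $r_k$ exchange particles and antiparticles, and hence change the signs of the chemical potentials. So this state is not even invariant under the reflections used in the previous sections.
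\end{rem}

\appendix

\section{Natural cones and reflection positive traces}\label{sec:a}

Let $\cM$ be a von Neumann algebra on $\cH$ with a cyclic and separating vector $\Omega$ and modular objects $(\Delta,J)$. We write $j(A)=JAJ$. Let $\cP_n\subseteq\cH^{n\times n}$ be the natural cone of $M_n(\cM)$ for the vector $(\delta_{ik}\Omega)$. By \cite[\S2.5.4]{BR}, this cone is selfdual and has two descriptions. It is the closure of $\{(\Delta^{1/4}x_{ik}\Omega):0\leq x\in M_n(\cM)\}$. It is also the closed convex cone generated by the matrices $(c_ij(c_k)\Omega)_{i,k}$ with $c_i\in\cM$.

We call $T\in B(\cH)$ {\it completely positive} if its entrywise action preserves every $\cP_n$. Such operators commute with $J$, and they are stable under products and strong limits. If $T\Delta^{1/4}x\Omega=\Delta^{1/4}\Psi(x)\Omega$ for a completely positive map $\Psi$ of $\cM$, then $T$ is completely positive.

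\begin{lem}\label{lem:borchers}
Let $Q_\pm\geq0$ be selfadjoint with $Q_\pm\Omega=0$ and $e^{\pm isQ_\pm}\cM e^{\mp isQ_\pm}\subseteq\cM$ for $s\geq0$. Suppose that $\frac12(Q_++Q_-)$ is essentially selfadjoint with closure $H$. Then $e^{-tH}$ is completely positive for $t\geq0$.
\end{lem}

\begin{proof}
Borchers' Theorem \cite{Bo92} gives, for $x\in\cM$ and real $z$,
\[ \Delta^{iz}e^{\pm isQ_\pm}x\Omega=\exp\big(\pm ise^{\mp2\pi z}Q_\pm\big)\Delta^{iz}x\Omega. \]
For $s\geq0$, both sides extend continuously to $-\frac14\leq\Im z\leq0$, holomorphically in the interior. At $z=-i/4$ we obtain
\[ \Delta^{1/4}\Ad(e^{\pm isQ_\pm})(x)\Omega=e^{-sQ_\pm}\Delta^{1/4}x\Omega. \]
So $e^{-sQ_\pm}$ is completely positive, and Trotter's formula proves the assertion.
\end{proof}

In our applications $Q_\pm$ and $H$ are generators in a unitary representation of a Lie group, so the smooth vectors form a common core.

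\begin{lem}[Reflection positivity of the trace]\label{lem:HS}
Let $S,T$ be completely positive and $A_1,A_2\in\cM$. Suppose that the four operators $\xi_{ik}=SA_ij(A_k)T$ are Hilbert--Schmidt. Then
\[ \|\xi_{12}\|_2^2\leq\|\xi_{11}\|_2\,\|\xi_{22}\|_2. \]
\end{lem}

\begin{proof}
Identify the Hilbert--Schmidt operators with $\cH\otimes\overline\cH$. The vector $|\Omega\ra\la\Omega|$ is cyclic and separating for $\cM\otimes\overline\cM$. Let $\tilde\cP_2$ be the corresponding cone of $2\times2$ matrices. By Kaplansky's Density Theorem, it is generated by the matrices with entries
\[ \zeta_{ik}=\sum_{\mu,\nu=1}^m|c_{i\mu}j(c_{k\nu})\Omega\ra\la b_\mu j(b_\nu)\Omega|,\qquad c_{i\mu},b_\mu\in\cM. \]
The scalar product of $\zeta$ with $\xi=(\xi_{ik})$ is
\[ \sum_{i,k,\mu,\nu}\big\la c_{i\mu}j(c_{k\nu})\Omega,\;SA_ij(A_k)\,Tb_\mu j(b_\nu)\Omega\big\ra. \]
The matrix $(Tb_\mu j(b_\nu)\Omega)$ lies in $\cP_m$. Hence the vectors on the right, indexed by the pairs $(i,\mu)$ and $(k,\nu)$, form an element of $\cP_{2m}$. So do the vectors on the left. The sum is therefore non-negative, and $\xi\in\tilde\cP_2$ by selfduality.

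The same holds if $A_2$ is replaced by $-\lambda A_2$ with $\lambda>0$. The two resulting elements of $\tilde\cP_2$ have a non-negative scalar product. Since $\xi_{21}=J\xi_{12}J$, this means
\[ \|\xi_{11}\|_2^2-2\lambda\|\xi_{12}\|_2^2+\lambda^2\|\xi_{22}\|_2^2\geq0\qquad\mbox{for all }\lambda>0, \]
which is the assertion.
\end{proof}

\begin{thebibliography}{FILS78}
\bibitem[AW63]{AW63} H.~Araki and E.~J.~Woods, {\it Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas}, J. Math. Phys. {\bf 4} (1963).
\bibitem[BPR20]{BPR20} S.~Banerjee, K.~Papadodimas, S.~Raju, P.~Samantray and P.~Shrivastava, {\it A bound on thermal relativistic correlators at large spacelike momenta}, SciPost Phys. {\bf 8} (2020).
\bibitem[BK06]{BK06} M.~Biskup and R.~Koteck\'y, {\it Forbidden gap argument for phase transitions proved by means of chessboard estimates}, Comm. Math. Phys. {\bf 264} (2006).
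\bibitem[Bo92]{Bo92} H.-J.~Borchers, {\it The CPT-theorem in two-dimensional theories of local observables}, Comm. Math. Phys. {\bf 143} (1992).
\bibitem[BR]{BR} O.~Bratteli and D.~W.~Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 1, 2}, 2nd ed., Springer.
\bibitem[BB94]{BB94} J.~Bros and D.~Buchholz, {\it Towards a relativistic KMS-condition}, Nucl. Phys. B {\bf 429} (1994).
\bibitem[BGL93]{BGL93} R.~Brunetti, D.~Guido and R.~Longo, {\it Modular structure and duality in conformal quantum field theory}, Comm. Math. Phys. {\bf 156} (1993).
\bibitem[BDL07]{BDL07} D.~Buchholz, C.~D'Antoni and R.~Longo, {\it Nuclearity and thermal states in conformal field theory}, Comm. Math. Phys. {\bf 270} (2007).
\bibitem[BJ86]{BJ86} D.~Buchholz and P.~Junglas, {\it Local properties of equilibrium states and the particle spectrum in quantum field theory}, Lett. Math. Phys. {\bf 11} (1986).
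\bibitem[BJ89]{BJ89} D.~Buchholz and P.~Junglas, {\it On the existence of equilibrium states in local quantum field theory}, Comm. Math. Phys. {\bf 121} (1989).
\bibitem[BW86]{BW86} D.~Buchholz and E.~H.~Wichmann, {\it Causal independence and the energy-level density of states in local quantum field theory}, Comm. Math. Phys. {\bf 106} (1986).
\bibitem[Ca11]{Ca11} H.~Casini, {\it Wedge reflection positivity}, J. Phys. A {\bf 44} (2011).
\bibitem[DL83]{DL83} C.~D'Antoni and R.~Longo, {\it Interpolation by type I factors and the flip automorphism}, J. Funct. Anal. {\bf 51} (1983).
\bibitem[Fr85]{Fr85} K.~Fredenhagen, {\it A remark on the cluster theorem}, Comm. Math. Phys. {\bf 97} (1985).
\bibitem[FILS78]{FILS78} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, {\it Phase transitions and reflection positivity I}, Comm. Math. Phys. {\bf 62} (1978).
\bibitem[GJ07]{GJ07} C.~G\'erard and C.~D.~J\"akel, {\it On the relativistic KMS condition for the $P(\phi)_2$ model}, in: Rigorous Quantum Field Theory, Progr. Math. {\bf 251}, Birkh\"auser, 2007.
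\bibitem[GJ81]{GJ81} J.~Glimm and A.~Jaffe, {\it Quantum Physics. A Functional Integral Point of View}, Springer, 1981.
\bibitem[Ja00]{Ja00} C.~D.~J\"akel, {\it The Reeh--Schlieder property for thermal field theories}, J. Math. Phys. {\bf 41} (2000).
\bibitem[JR14]{JR14} C.~D.~J\"akel and F.~Robl, {\it The relativistic KMS condition for the thermal $n$-point functions of the $P(\phi)_2$ model}, Comm. Math. Phys. {\bf 325} (2014).
\bibitem[NO15]{NO15} K.-H.~Neeb and G.~\'Olafsson, {\it Reflection positivity for the circle group}, J. Phys. Conf. Ser. {\bf 597} (2015).
\bibitem[NO19]{NO19} K.-H.~Neeb and G.~\'Olafsson, {\it KMS conditions, standard real subspaces and reflection positivity on the circle group}, Pacific J. Math. {\bf 299} (2019).
\end{thebibliography}

\end{document}
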